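# Exact decay length of the long wave packet in the Fermi-Pasta-Ulam problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential tail of the mode energy distribution in the FPU problem is determined in the long wave (KdV) regime at strong nonlinearity. An explicit bound on its decay length is proved for all analytic initial profiles and all times. The bound is shown to be asymptotically exact for the original FPU initial condition and for generic profiles, apart from countably many values of the nonlinearity. When the first mode is excited, the length is $(2\sqrt2/\pi^2)(\alpha^2EN^3)^{1/4}$.

In the 1955 experiment of Fermi, Pasta and Ulam (FPU) [1], the energy given to the lowest mode of a nonlinear chain stayed within a small packet of modes. Two explanations followed, one through the solitons of the Korteweg-de Vries (KdV) equation [2] and one through a threshold for resonance overlap [3].

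Shepelyansky [4] reduced the long wave dynamics to a resonant Hamiltonian with a single parameter $\nu$. His simulations gave mode energies with a tail $e^{-k/l}$, where $l\approx0.42/\sqrt\nu$. An overlap estimate gave the order of magnitude $l\sim(\alpha^2EN^3)^{1/4}$. The chaos seen in those simulations faded when more harmonics were kept, but the distribution did not change. The same scaling was later observed in [5] and related heuristically to solitons in [6].

The rigorous results, surveyed in [7], do not determine $l$. Bambusi and Ponno [8] proved an exponential bound with an unspecified rate for bounded $EN^3$. Bambusi and Maspero [9] reached longer times for small $EN^3$. The recent work [10] treats small $E$ independent of $N$ and gives power-law bounds. For periodic KdV itself, analytic data stay analytic in some fixed strip [11], whose width is not identified.

In this paper the decay length is found, with its constant, in the limit $\nu\to0$, where many modes share the energy. As usual, the tail is governed by complex singularities [12], and for multisolitons their distance from the real axis is known [13,14]. Two new steps are needed. The first is a bound on a Fredholm determinant, uniform over the whole isospectral set, which carries the multisoliton estimate over to periodic solutions for all $k$ and all times. The second shows that the FPU trajectory returns arbitrarily close to a state containing an isolated soliton of the largest possible height.

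We consider the chain with fixed ends,
$$H=\sum_{n=0}^N\Big[\frac{p_n^2}{2}+\Pi(r_n)\Big],\qquad \Pi(r)=\frac{r^2}2+\frac{\alpha r^3}3+\frac{\beta r^4}4,\qquad r_n=x_{n+1}-x_n, \tag{1}$$
where $x_0=x_{N+1}=0$ and $\alpha>0$. Without a cutoff on the harmonics, the resonant Hamiltonian of [4] is
$$H_{RN}=-\nu\sum_{k\ge1}k^3J_k+2\sum_{j,k\ge1}\sqrt{jk(j+k)J_jJ_kJ_{j+k}}\,\cos(\phi_{j+k}-\phi_j-\phi_k). \tag{2}$$
For a chain of energy $E$, its parameter and its time are
$$\nu=\frac{\pi^2}{6\alpha\sqrt E\,(N+1)^{3/2}},\qquad \tau=\frac{\pi\alpha\sqrt E\,t}{4(N+1)^{3/2}}. \tag{3}$$
The mode energies $E_k=kJ_k$ are normalized by $\sum E_k=1$. Put $u=\sum_{k\ge1}\sqrt{E_k}\,e^{i(kx+\phi_k)}+\text{c.c.}$ Then $H_{RN}$ is the mean value of $-\nu u_x^2/2+u^3/3$, and the equations of motion are the KdV equation
$$u_\tau=\nu u_{xxx}+2uu_x. \tag{4}$$
Fix a real analytic initial profile $u_0$ and define
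$$b=-\min u_0,\qquad \kappa^2=\max u_0-\min u_0,\qquad \delta=\sqrt{3\nu},\qquad l=\frac{\kappa}{\pi\delta}. \tag{5}$$
Let $\bar E_k$ be the average of $E_k(\tau)$ over $0\le\tau<\infty$.

**Theorem 1.** *For each $0<\theta<1$, all sufficiently small $\nu$ and all $\tau$,*
$$\sum_{k\ge1}E_k(\tau)\cosh\frac{\theta k}{l}\le\frac{1+b^2/2}{\cos^4(\pi\theta/2)}. \tag{6}$$

**Theorem 2.** *Suppose that either (A) $u_0=2\cos x$, or (B) the initial actions $J_1,J_2,\dots$ are linearly independent over the rationals. Then, for small $\nu$ outside a countable set, the limit*
$$-\frac1{l_\nu}=\lim_{k\to\infty}\frac1k\ln\sum_{j\ge k}\bar E_j \tag{7}$$
*exists, and $l_\nu/l\to1$ as $\nu\to0$ outside this set. In the same limit, for each $p>0$,*
$$\liminf_{\nu\to0}\ l\,\limsup_{\tau\to\infty}\sum_{k\ge pl}E_k(\tau)\ \ge\ \frac{\kappa^4}{\pi^4}\int_p^\infty\frac{s^2\,ds}{\sinh^2(s/2)}. \tag{8}$$

Case (A) is the initial condition of [1]. Case (B) holds almost surely if the amplitudes of all modes are drawn independently from continuous distributions. Theorem 3 below transfers these statements to the chain (1).

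We begin with the standard spectral description of (4) [15,16]. The potential
$$V(X)=-b-u(\delta X,\tau)$$
has period $L=2\pi/\delta$, and its initial value satisfies $-\kappa^2\le V_0\le0$. The spectrum of $-\partial_X^2+V$ is conserved. It begins at $\lambda_0\in[-\kappa^2,0]$ and has gaps $(\lambda_{2j-1},\lambda_{2j})$.

Let $\mathcal I$ be the set of real $L$-periodic potentials with the same periodic and antiperiodic eigenvalues as $V_0$. It is a compact torus of smooth functions, invariant under translations. It is parametrized by the Dirichlet eigenvalues $\mu_j\in[\lambda_{2j-1},\lambda_{2j}]$ on $[0,L]$, each with a sign.

For $V\in\mathcal I$ let $m_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$ be the Weyl functions, where $\psi_\pm$ decays at $\pm\infty$. With $\lambda=-s^2$, the product and trace formulas [15,17] read
$$m_++m_-=-2s\exp\Big(-\int\frac{\chi(t)\,dt}{t+s^2}\Big),\qquad m_+-m_-=\sum_j\frac{\pm w_j}{\mu_j+s^2},\qquad V(0)=-2\int\chi\,dt. \tag{9}$$
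Here $\chi=\xi-\frac12\mathbf 1_{t>0}$, where $\xi=\frac12$ on the spectrum, $\xi=1$ on the intervals $(\lambda_{2j-1},\mu_j)$, and $\xi=0$ elsewhere. Thus $|\chi|\le1$, and $\chi$ vanishes outside $[-\kappa^2,0]$ and the gaps. The number $w_j\ge0$ is the point mass of the Herglotz function $m_++m_-$ at $\mu_j$. It is zero when $\mu_j$ is a gap edge.

By the min-max principle, at most $1+L\sqrt{\Lambda+\kappa^2}/\pi$ gaps begin below $\Lambda$. The gaps at positive energy are exponentially narrow, as the following complex WKB argument shows.

**Lemma 1.** *For each $\eta>0$ there is $c>0$ such that, for small $\delta$ and all $\Lambda\ge\eta$, the total length of the gaps within $[\Lambda,\infty)$ is at most $e^{-c\sqrt\Lambda/\delta}$.*

*Proof.* Take $\lambda\ge\eta$ and put $g_0=1-V_0/\lambda$. On the real axis $1\le g_0\le1+\kappa^2/\eta$. There is $\rho>0$, depending only on $u_0$ and $\eta$, such that $|g_0(z)-g_0(\operatorname{Re}z)|\le1/4$ for $|\operatorname{Im}z|<\rho/\delta$. Define
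$$g_{n+1}=g_0+\lambda^{-1}S(g_n),\qquad S(g)=g^{1/4}(g^{-1/4})''.$$
Suppose $g,\tilde g$ are analytic and within $1/4$ of $g_0$ in a substrip. In the strip narrower by $\Delta$, Cauchy's estimate gives
$$|S(g)|\le C\Delta^{-2},\qquad |S(g)-S(\tilde g)|\le C\Delta^{-2}\sup|g-\tilde g|.$$
Choose $\Delta=2\sqrt{C/\lambda}$. By induction, $|g_{n+1}-g_0|\le1/4$ and $|g_{n+1}-g_n|\le4^{-n-1}$ in the strip of half-width $\rho/\delta-(n+1)\Delta$. We can therefore reach $n\ge c\sqrt\lambda/\delta$.

On the real axis $g_n$ is positive and periodic. The bounded function $\psi=g_n^{-1/4}\exp(i\sqrt\lambda\int g_n^{1/2})$ satisfies
$$-\psi''+(V_0-\lambda)\psi=\lambda(g_n-g_{n+1})\psi .$$
So $\lambda$ belongs to the spectrum after $V_0$ is changed by at most $\lambda4^{-n-1}$. Its distance from the original spectrum is thus at most $\lambda4^{-n-1}$. Apply this at the midpoint of the part of each gap lying in $[\Lambda,\infty)$. Summing with the gap count and decreasing $c$ proves the lemma. ∎

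The singularities of $V$ are conveniently described by the function
$$D_V(X)=\exp\Big(-\frac12\int_0^X(X-Y)V(Y)\,dY\Big),\qquad V=-2(\ln D_V)''. \tag{10}$$

**Lemma 2.** *For each $R$ there is $C_R$ such that, for small $\delta$ and every $V\in\mathcal I$, the function $D_V$ extends analytically to $|z|<R$ with $|D_V|\le C_R$.*

*Proof.* We first show that, uniformly on $\mathcal I$ and for each $\eta>0$,
$$\int_\eta^\infty|\chi|e^{2R\sqrt t}dt+\sum_{\mu_j>\eta}w_je^{2R\sqrt{\mu_j}}\to0\quad(\delta\to0),\qquad \int|\chi|\,dt+\sum_jw_j\le C. \tag{11}$$
The statements about $\chi$ follow from Lemma 1.

For $\mu_j>\eta$, let $\varepsilon_j=e^{-c\sqrt{\mu_j/2}/\delta}$ be the bound of Lemma 1 for $\Lambda=\mu_j/2$. At $\lambda=\mu_j+i\varepsilon_j$ the integral in the exponent of (9) is bounded. Indeed, $t<\mu_j/2$ contributes at most $(2/\eta)\int|\chi|$, and $t\ge\mu_j/2$ contributes at most $1$. The Herglotz representation then gives
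$$w_j\le\varepsilon_j\,|(m_++m_-)(\mu_j+i\varepsilon_j)|\le C_\eta\,\varepsilon_j\sqrt{\mu_j}.$$
Together with the gap count, this proves the first part of (11). Finally, $\sum_{\mu_j\le1}w_j\le C\operatorname{Im}(m_++m_-)(i)\le C$.

Next we use two known facts about a bounded continuous potential [18,19]. For large $s$ one has
$$m_+=-s-\int_0^\infty\mathcal A(r)e^{-rs}dr .$$
For $X>0$, the Gelfand-Levitan equation gives $D_V(X)=\det(I+F)$ on $L^2(0,X)$, with kernel
$$F(Y,Y')=-\frac12\int_{|Y-Y'|}^{Y+Y'}\mathcal A(r)\,dr .$$

The Laplace transform of $t^{-1/2}\sin(r\sqrt t)$ is $1/(t+s^2)$. Put $\varphi(r)=\int\chi(t)\,t^{-1/2}\sin(r\sqrt t)\,dt$ and expand the exponential in (9). Since $\varphi(0)=0$, we obtain
$$\mathcal A(r)=\sum_{n\ge1}\frac{(-1)^n}{n!}\big(\varphi'*\varphi^{*(n-1)}\big)(r)-\frac12\sum_j\pm w_j\frac{\sin(r\sqrt{\mu_j})}{\sqrt{\mu_j}}. \tag{12}$$
The convolutions are integrals over the segment $[0,r]$. By (11), the right side is analytic and uniformly bounded for complex $|r|<2R$.

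After rescaling to $L^2(0,1)$, the kernel becomes
$$-\frac z2\int_{z|a-a'|}^{z(a+a')}\mathcal A(r)\,dr,\qquad 0\le a,a'\le1 .$$
It is analytic and uniformly bounded for $|z|<R$. By the Fredholm series and Hadamard's inequality, so is its determinant, which equals $D_V$ on $(0,R)$. Applying this to all translates of $V$ shows that $V$ is real analytic. Hence the equality holds on $(-R,R)$. ∎

A change of base point multiplies $D_V$ by the exponential of a linear function. Therefore $D_V$ is analytic in the whole strip $|\operatorname{Im}z|<R$. There $V$ is meromorphic, with principal part $2n/(z-z_0)^2$ at a zero $z_0$ of $D_V$ of order $n$.

To locate these zeros we use multisoliton potentials. They have the form $V=-2\Phi'$, where
$$\Phi=\big(\ln\det(Q+\Gamma)\big)',\qquad Q=\operatorname{diag}(c_je^{2\kappa_jz}),\qquad \Gamma_{ij}=\frac1{\kappa_i+\kappa_j},\qquad c_j>0 .$$
The strip in the next lemma is known [13,14], and [14] contains bounds of this type. We include a proof of the form we need.

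**Lemma 3.** *If $0<\kappa_j\le\kappa$ for all $j$, then $V$ is analytic for $|y|<\pi/(2\kappa)$, and*
$$|V(X+iy)|\le|V(X)|/\cos^2\kappa y. \tag{13}$$

*Proof.* By symmetry take $y>0$. The imaginary part of $Q+\Gamma$ is then positive definite, so this matrix is invertible. Let $e=(1,\dots,1)^T$, $f=(Q+\Gamma)^{-1}e$ and $K=\operatorname{diag}(\kappa_j)$. The identity $K\Gamma+\Gamma K=ee^T$ gives $\Phi=2\operatorname{tr}K-e^Tf$. Consequently
$$\Phi'=2\sum_j\kappa_jQ_{jj}f_j^2,\qquad \operatorname{Im}\Phi=\sum_j|Q_{jj}||f_j|^2\sin2\kappa_jy .$$
Concavity of the sine on $[0,\pi]$ gives $\sin2\kappa_jy\ge(\kappa_j/\kappa)\sin2\kappa y$. Hence
$$\partial_y\operatorname{Im}\Phi\le|\Phi'|\le\frac{2\kappa}{\sin2\kappa y}\operatorname{Im}\Phi .$$
It follows that $\operatorname{Im}\Phi/\tan\kappa y$ is nonincreasing in $y$, and so is at most $\Phi'(X)/\kappa$. Substituting this in the last inequality gives (13). ∎

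We also use Marchenko's theorem [20]. Suppose a bounded potential has spectrum in $[-\kappa^2,\infty)$ and is reflectionless on $(0,\infty)$, meaning that $m_+=-\overline{m_-}$ there. Then it is a locally uniform limit of multisoliton potentials with $\kappa_j\le\kappa$. By Vitali's theorem, Lemma 3 holds for every such potential.

*Proof of Theorem 1.* Take any sequence $\delta_n\to0$ and potentials $V_n$ in the corresponding sets $\mathcal I$. By (9) and (11), the $V_n$ are uniformly bounded on the real axis. By Lemma 2, a subsequence of $D_{V_n}$ converges locally uniformly in $\mathbb C$ to an entire function $D$. By (10), $D>0$ on the real axis. So $V_n$ converges locally uniformly on $\mathbb R$ to the bounded potential $V_\infty=-2(\ln D)''$.

The Weyl functions also converge, and the spectrum of $V_\infty$ lies in $[-\kappa^2,\infty)$. By (11), all weak limits of $\chi\,dt$ and of the point masses $\pm w_j$ are supported in $[-\kappa^2,0]$. Formula (9) then shows that, for $V_\infty$ and $\lambda>0$, the sum $m_++m_-$ is imaginary and the difference $m_+-m_-$ is real. Thus $V_\infty$ is reflectionless and satisfies (13).

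In particular $D=D_{V_\infty}$ has no zeros for $|\operatorname{Im}z|<\pi/(2\kappa)$. Therefore $V_n\to V_\infty$ uniformly on compact subsets of this strip.

Now fix $Y=\pi\theta/(2\kappa)$. The sequence was arbitrary and $\mathcal I$ is translation invariant. Hence, for small $\delta$, every $V\in\mathcal I$ is analytic for $|y|\le Y$, and
$$|V(X+iy)|\le|V(X)|/\cos^2\kappa y+o(1) \tag{14}$$
uniformly in $V$, $X$ and $|y|\le Y$. Otherwise a sequence of counterexamples, translated to $X=0$, would contradict the convergence just proved.

Square (14) at $y=Y$ and average over a period. Since $2\delta Y=\theta/l$, Parseval's identity gives
$$b^2+2\sum_kE_k\cosh\frac{\theta k}l\le\frac{b^2+2}{\cos^4(\pi\theta/2)}+o(1).$$
The term $b^2>0$ on the left absorbs the error, which proves (6). ∎

For the lower bound we need to know which part of $\mathcal I$ the trajectory visits. The following facts are from [16]. The open gaps carry angles
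$$\vartheta_n=\sum_j\int_{\lambda_{2j-1}}^{\mu_j}\Omega_n,\qquad \int_{\lambda_{2j-1}}^{\lambda_{2j}}\Omega_n=\pi\delta_{nj},$$
where the $\Omega_n$ are normalized differentials on the spectral curve. These angles move linearly in time. The frequencies $\omega_n$ are real analytic in the potential. In the normalization of [16], they satisfy $\omega_n=(2\pi n)^3-6I_n+O(|I|^2)$ in terms of the KdV actions $I_n$.

In that normalization our initial potential is a fixed profile multiplied by $1/\nu$. So $\omega_n$ is real analytic in $1/\nu$, and as $\nu\to\infty$,
$$\omega_n=(2\pi n)^3-c\,J_n\nu^{-2}+O(\nu^{-3}), \tag{15}$$
where $J_n$ are the initial actions and $c>0$ does not depend on $n$.

Consider a finite integer combination $\sum a_n\omega_n$ with $\sum a_nJ_n\ne0$. By (15) it is a nonconstant analytic function of $1/\nu$, so it has at most countably many zeros. From now on we exclude the zeros of all such combinations. Every remaining relation $\sum a_n\omega_n=0$ has $a_1=0$ in case (A), and is trivial in case (B).

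Let $\mathcal O\subset\mathcal I$ be the closure of the trajectory. By Kronecker's theorem, in case (A) it contains the point obtained from $V_0$ by adding $\pi$ to $\vartheta_1$ alone. In case (B) it is all of $\mathcal I$.

**Lemma 4.** *In both cases there are $V^*\in\mathcal O$ and points $X_\delta$ such that, locally uniformly as $\delta\to0$,*
$$V^*(X_\delta+X)\to-2\kappa^2/\cosh^2\kappa X. \tag{16}$$

*Proof in case (A).* After a translation, $V_0=-2+2\cos\delta X$ and $\kappa=2$. This is Mathieu's equation, for which we use the following facts [21]. All gaps are open, and
$$\lambda_1=-4+\delta+o(\delta),\qquad \lambda_2=-4+3\delta+o(\delta).$$
The antiperiodic eigenfunctions $\psi_1$ and $\psi_2$ are odd and even, respectively. With the normalization $\psi_1'(0)=\psi_2(0)=1$, both are positive on $(0,L/2)$.

Put $\gamma=\lambda_2-\lambda_1$ and
$$W=\psi_2\psi_1'-\psi_2'\psi_1=1+\gamma\int_0^X\psi_1\psi_2\,dY .$$
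This function is even and $L$-periodic, and $W\ge1$. We take the Darboux-Crum transform [22]
$$V^*=V_0-2(\ln W)''.$$

For $\lambda\ne\lambda_1,\lambda_2$, the map $\psi\mapsto\operatorname{Wr}(\psi_1,\psi_2,\psi)/W$ takes solutions for $V_0$ bijectively to solutions for $V^*$. It preserves Floquet multipliers and parity, so $V^*\in\mathcal I$.

Since $V_0$ is even, its Dirichlet eigenfunctions are odd and either periodic or antiperiodic. Their images have the same properties, so $\mu_j$ is unchanged for $j\ge2$. The odd antiperiodic function $\psi_1/W$ solves the new equation at $\lambda_2$, so $\mu_1$ has moved from $\lambda_1$ to $\lambda_2$. This adds $\pi$ to $\vartheta_1$ and changes no other angle. Hence $V^*\in\mathcal O$.

For $0\le X\le\ln(1/\delta)$ we have $V_0-\lambda_{1,2}=4+O(\delta)$. Gronwall's inequality gives
$$\psi_1=\tfrac12\sinh2X+O(\delta Xe^{2X}),\qquad \psi_2=\cosh2X+O(\delta Xe^{2X}),$$
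with the corresponding estimates for the first derivatives. Choose $X_\delta=\frac14\ln(32/\gamma)$. Then $W(X_\delta+X)\to1+e^{4X}$ together with two derivatives, while $V_0(X_\delta+X)\to0$. This gives (16) with $\kappa=2$.

*Proof in case (B).* Apply the trace formula in (9) at a point where $V_0=0$. By (11), it gives $\int_{-\infty}^0\xi\,dt\to0$. Since $\xi=1/2$ on the spectrum, the total length of the negative spectrum tends to zero. Also $\lambda_0\to-\kappa^2$, as is seen from test functions localized near a minimum of $V_0$.

Let $V^*$ be the potential with $\mu_j=\lambda_{2j}$ for all $j$, and take $X_\delta=0$. For this potential all $w_j$ vanish, and $\chi\to\mathbf 1_{(-\kappa^2,0)}$ in $L^1$. By (9), $m_\pm\to-s+\kappa^2/s$. These are the Weyl functions of the soliton in (16), and Weyl functions determine the potential. The compactness established in the proof of Theorem 1 now gives (16). ∎

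*Proof of Theorem 2.* Fix $R=\pi/\kappa$. Let $y(V)$ be the smaller of $R$ and the distance from the real axis to the zeros of $D_V$. For fixed small $\delta$, this is a continuous function on $\mathcal I$, by Lemma 2 and the theorems of Vitali and Hurwitz. Put $y_*=\min_{\mathcal O}y(V)$.

By (14), $\liminf y_*\ge\pi/(2\kappa)$. For the translated potentials in (16), $D_V\to\cosh\kappa z$ locally uniformly in $\mathbb C$. Hurwitz's theorem then gives a zero near $i\pi/(2\kappa)$. Hence
$$y_*\to\pi/(2\kappa). \tag{17}$$

The flow on $\mathcal O$ is a minimal translation of a compact group. So $\bar E_k$ is the integral of $|\hat V_k|^2$ against the Haar measure of $\mathcal O$, where $\hat V_k$ are the Fourier coefficients. This measure is positive on nonempty open sets.

For $Y<y_*$, compactness bounds all $V\in\mathcal O$ uniformly in the strip $|\operatorname{Im}z|\le Y$. Therefore $\bar E_k\le Ce^{-2\delta Yk}$.

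Conversely, take $y_*<Y<R$ and a potential with $y(V)<Y$. Shift the Fourier integral down to a line $\operatorname{Im}z=-Y'$ free of poles, with $Y<Y'<R$. This gives
$$\hat V_k=-2k\delta^2\sum_{i=1}^{q}n_i\zeta_i^k+O(e^{-\delta Y'k}),\qquad \zeta_i=e^{-i\delta z_i}.$$
Here $z_i$ are the zeros of $D_V$ crossed in one period, and $n_i$ are their orders. The $\zeta_i$ are distinct and nonzero, and $\max|\zeta_i|=e^{-\delta y(V)}$. Since the Vandermonde matrix is invertible, among any $q$ consecutive values of $k$ the sum is at least $c(V)e^{-\delta y(V)k}$ in modulus at least once. Thus
$$e^{2\delta Yk}\sum_{j\ge k}|\hat V_j|^2\to\infty$$
on the nonempty open set $\{V\in\mathcal O:y(V)<Y\}$. By Fatou's lemma, the same divergence holds for $\bar E_j$. So the limit (7) exists, with $1/l_\nu=2\delta y_*$. Then (17) gives $l_\nu/l\to1$.

It remains to prove (8). Take a real function $\phi$ whose Fourier transform $\hat\phi(\sigma)$ is smooth and compactly supported in $|\sigma|>p\kappa/\pi$. For $V=V^*(X_\delta+\cdot)$, the Cauchy-Schwarz inequality gives
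$$\Big(\int V\phi\,dX\Big)^2\le2\sum_{k\ge pl}|\hat V_k|^2\ \sum_{k\in\mathbb Z}|\hat\phi(k\delta)|^2 .$$
Pass to the limit with (16) and the uniform bound on $V$. The soliton has Fourier transform $-2\pi\sigma/\sinh(\pi\sigma/2\kappa)$. Optimizing over $\phi$, we get
$$\liminf_{\delta\to0}\ \frac1\delta\sum_{k\ge pl}|\hat V_k|^2\ge\int_{p\kappa/\pi}^\infty\frac{\sigma^2\,d\sigma}{\sinh^2(\pi\sigma/2\kappa)} .$$
The trajectory comes arbitrarily close to $V^*$ at arbitrarily late times, so (8) follows. ∎

We now return to the chain. Put $h=\pi/(N+1)$, $\epsilon=E/(N+1)$ and $B=\sqrt\epsilon/2$. Let $u_0^N$ be $u_0$ truncated to $k\le N$, and take the initial data
$$r_n=B\big[u_0^N(h(n+\tfrac12))+u_0^N(-h(n+\tfrac12))\big],\qquad p_n=B\big[u_0^N(hn)-u_0^N(-hn)\big].$$
The harmonic mode energies $\mathcal E_k$ then start at $E\,E_k(0)$. In case (A) the chain starts at rest in its first mode. The next statement is the usual KdV approximation [8,23], made uniform in $\nu$ by (14).

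**Theorem 3.** *For sufficiently small $E$ and $\nu$, with $\nu$ and $\tau$ given by (3),*
$$\sum_{k=1}^N\Big|\frac{\mathcal E_k(t)}E-E_k(\tau)\Big|\le C\sqrt{\epsilon/\nu}\;e^{C\epsilon^{3/4}|t|}. \tag{18}$$
*The constant $C$ depends only on $u_0$, $\alpha$ and $\beta$.*

*Proof.* Conservation of energy gives $|r_n|\le C\sqrt E$ and $\sum\mathcal E_k\le CE$. Set $d=h/\delta=(4\alpha^2\epsilon)^{1/4}$, so that $B=d^2/(4\alpha)$. We may assume $d^2\le\delta$, since otherwise (18) is trivial.

The function $U(X,T)=u(\delta X,\delta T)$ solves $U_T=U_{XXX}/3+(U^2)_X$, with $T=d^3t/8$. By (14), its derivatives are bounded uniformly in $T$ and $\nu$. Its zero-mean primitive $P$ is $O(1/\delta)$.

Extend the chain by odd reflection of $x_n$. Place $p_n$ at $X=dn$ and $r_n$ at $X=d(n+\frac12)$. The equations of motion become $\dot r=\nabla p$ and $\dot p=\nabla\Pi'(r)$, where $\nabla$ is the centered difference with step $d$. On smooth functions $\nabla=d\partial_X+d^3\partial_X^3/24+O(d^5)$. Define
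$$f=U(X+dt,T),\qquad g=U(-X+dt,T),\qquad G=-P(-X+dt,T),$$
$$a=Bf+\alpha B^2a_1,\qquad a_1=-\tfrac14g^2-\tfrac12(fg+f_XG).$$
Since $G_X=g$, we have
$$(\partial_t-d\partial_X)a_1=\tfrac d2\,\partial_X(g^2+2fg)+O(d^3/\delta).$$
This cancels the quadratic terms containing $g$, while the equation for $U$ cancels the term in $f^2$. Consequently
$$\tilde r=a(X)+a(-X),\qquad \tilde p=a(X)-a(-X)$$
satisfy the lattice equations with a remainder $O(d^7/\delta)$. Moreover $\dot{\tilde r}=O(d^3)$.

Consider the relative energy
$$\mathcal R=\sum_n\Big[\tfrac12(p-\tilde p)^2+\Pi(r)-\Pi(\tilde r)-\Pi'(\tilde r)(r-\tilde r)\Big].$$
It is comparable to the squared Euclidean norm of the error. After summation by parts, its time derivative consists of the remainder terms and of
$$\sum_n\big[\Pi'(r)-\Pi'(\tilde r)-\Pi''(\tilde r)(r-\tilde r)\big]\dot{\tilde r}.$$
Therefore
$$|\dot{\mathcal R}|\le Cd^3\mathcal R+C\sqrt N\,d^7\delta^{-1}\sqrt{\mathcal R},\qquad \mathcal R(0)\le CNd^8\delta^{-2}.$$
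Gronwall's inequality gives $\sqrt{\mathcal R/E}\le Cd^2\delta^{-1}e^{Cd^3|t|}$.

The corrector $\alpha B^2a_1$ has relative size $O(d^2/\delta)$. The leading state $(r,p)=B(f+g,f-g)$ has mode energies $E\,E_k(\tau)$, up to a relative aliasing error $O(e^{-c/d})$ by (6). This proves (18). ∎

Let $N\to\infty$ at fixed $\nu$, and then average over time. By (18), the distribution $\mathcal E_k/E$ tends to $\bar E_k$. In the original variables its decay length is therefore, as $\nu\to0$ under the conditions of Theorem 2,
$$l_\nu=\big(1+o(1)\big)\frac{\sqrt{2(\max u_0-\min u_0)}}{\pi^2}\,\big(\alpha^2EN^3\big)^{1/4}. \tag{19}$$
For the FPU initial condition the coefficient is $2\sqrt2/\pi^2\approx0.287$, which corresponds to $l\approx0.368/\sqrt\nu$. The length depends on the initial phases through the range of $u_0$, and not only on the energy. The overlap estimate cannot detect this dependence.

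Formula (5) can be compared with the fit in [4], where $J_1=J_2=J_3=1/6$. For zero phases,
$$u_0=2\sum_{k\le3}\sqrt{k/6}\,\cos kx$$
is a cubic polynomial in $\cos x$, with maximum $3.385$ and minimum $-1.831$. This gives $l=0.420/\sqrt\nu$, against the fitted value $0.42/\sqrt\nu$. The runs in [4] used other phases, which are not listed there, so agreement to two digits is partly accidental. For any phases, (5) gives $l<0.48/\sqrt\nu$. Theorem 1 applies to these data, and Theorem 2 applies to arbitrarily small analytic perturbations of them.

The coefficient $\beta$ does not enter (19) as long as $\alpha\neq0$. The pure $\beta$-model leads to the modified KdV equation and is not covered. Neither is the Hamiltonian (2) with a finite cutoff, whose integrability is not assured.

Two further limits of the result should be noted. First, the exact rate (7) for the time average is obtained as $k\to\infty$ at fixed $\nu$. For $k$ a fixed multiple of $l$, we have the upper bound (6), but the lower bound (8) carries a factor $1/l$ and holds only at recurrent times. Second, Theorems 1 and 2 concern infinite times for (2), whereas for the chain (18) is effective only up to $|t|\sim\epsilon^{-3/4}\ln(\nu/\epsilon)$. Thus (19) gives the exact decay length of the packet in the KdV regime, but does not improve the known bounds on its lifetime or reach the thermodynamic limit.
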